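\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in, vmargin=1in]{geometry}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\SI}{\mathcal{SI}}
\newcommand{\BI}{\mathcal{BI}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\ia}{\hat\imath}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\p}[1]{\bigskip\noindent{\bf #1.}}

\title{Generating the hyperelliptic Torelli group\\ by folding systems of arcs}
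\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brendle, Margalit, and Putman showed that Dehn twists about symmetric separating curves generate the hyperelliptic Torelli group, as Hain had conjectured. We give a short, elementary proof of their theorem and of its counterpart for the Burau representation at $t=-1$. The proof combines surgery on arcs in a sphere with a Euclidean algorithm. It needs no presentation of a symplectic group and no connectivity theorem, and it treats every genus $g\geq 2$ in the same way.
\end{abstract}

\section{Introduction}

Our purpose is to give a new proof of a theorem of Brendle, Margalit, and Putman \cite{BMP}. Their theorem provides generators for the hyperelliptic Torelli group, and with them generators for the fundamental group of the hyperelliptic locus in Torelli space and for the kernel of the integral Burau representation.

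\p{Hyperelliptic Torelli group}
Fix a hyperelliptic involution $\iota$ of the closed oriented surface $\Sigma_g$ of genus $g$. The \emph{hyperelliptic Torelli group} $\SI_g$ consists of the mapping classes that act trivially on $H_1(\Sigma_g;\Z)$ and have a representative commuting with $\iota$. Call a simple closed curve \emph{symmetric} if $\iota$ preserves it.

\begin{maintheorem}\label{thm:A}
In every genus $g\geq 0$, the Dehn twists about symmetric separating curves generate $\SI_g$.
\end{maintheorem}

Hain \cite{Hain} conjectured this statement and explained its geometric meaning: each component of the hyperelliptic locus in Torelli space becomes simply connected once the curves of compact type are adjoined. We refer to his paper for that deduction.

\p{Kernel of the Burau representation}
We view the braid group $B_n$ as the mapping class group of a disk $D_n$ with $n$ marked points. Let $\beta_n\colon B_n\to\GL_n(\Z)$ be the unreduced Burau representation at $t=-1$, and put $\BI_n=\ker\beta_n$. A simple closed curve is \emph{odd} if the number of marked points it surrounds is odd. Curves parallel to the boundary are allowed.

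\begin{maintheorem}\label{thm:B}
For every $n\geq 1$, the squares of the Dehn twists about odd curves in $D_n$ generate $\BI_n$.
\end{maintheorem}

As noted in \cite{BMP}, curves surrounding $3$ or $5$ points suffice in Theorem~\ref{thm:B}, and curves bounding subsurfaces of genus $1$ or $2$ suffice in Theorem~\ref{thm:A}. We recover this as Corollary~\ref{cor:small}.

\p{Prior results}
In genus $2$ the group $\SI_2$ is the whole Torelli group, and Theorem~\ref{thm:A} follows from the work of Powell \cite{Powell} or of Mess \cite{Mess}. An argument of Hain for genus $3$ is reported in \cite{BMP}. Brendle and Margalit \cite{BM} used point pushing to reduce the conjecture to the assertion that reducible elements generate $\SI_g$.

The proof in \cite{BMP} starts from that reduction and from the genus $2$ case. It obtains an infinite presentation of the level $2$ subgroup of $\Sp_{2g}(\Z)$ from a complex of isotropic bases. This step uses connectivity theorems of Solomon--Tits, Maazen, and Quillen, and it needs a larger complex in genus $3$. The proof then builds an action of $\Sp_{2g}(\Z)$ on a quotient of the pure braid group by checking the relations in finite presentations of both groups. We know of no other proof in general genus. The theorem is an input to later work, such as the recent proof by Luo and Watanabe \cite{LW} that $H_1(\SI_g;\Z)$ is finitely generated for $g\geq3$.

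\p{Approach of the paper}
We work on the sphere $\Sigma_g/\iota$ with its $2g+2$ branch points. An arc between two branch points lifts to a closed curve, and so has a homology class $x$. We prove directly that any two arcs with the same endpoints and the same class differ by a product of the proposed generators.

Consider $g+1$ disjoint arcs whose classes span a subgroup containing $x$. The coordinates of $x$ form a configuration of $g+1$ integers on a line. Replacing one of the arcs reflects some of these points in another, so we can fold the configuration repeatedly until it has width one. At that stage one of the arcs has class $x$. The central point is that, modulo the proposed generators, this arc does not depend on the folds chosen. The reason is that two competing folds change only two of the $g+1\geq 3$ arcs, so induction on the genus applies in the complement of a third. A simple surgery then connects any two arcs of class $x$ by moves that preserve the outcome of folding.

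Several of the ideas have antecedents. The point-pushing computation in Section~\ref{sec:stab} is essentially that of Brendle and Margalit \cite{BM}; we include it with its proof. The plan of joining homologous curves through more general cycles while controlling a weight function comes from Hatcher and Margalit's treatment of the full Torelli group \cite{HM}, which builds on \cite{BBM}. Cycles reversed by $\iota$ were used by Brendle, Childers, and Margalit \cite{BCM}. Our slides are the familiar handle slides of a trivial tangle; compare \cite{Hilden}. The induction in Section~\ref{sec:construct} follows the pattern of Newman's diamond lemma \cite{Newman} and of Silvester's peak reduction for $K_2(\Z)$ \cite[\S10]{Milnor}. What we believe to be new is the invariant obtained by folding, together with its behavior under surgery.

\section{Outline of paper}\label{sec:outline}

We first fix notation and list the standard facts we use. We then state the Main Proposition and deduce both theorems from it.

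\p{Background}
Homology has integer coefficients unless stated otherwise. We write $\ia$ for the algebraic intersection pairing, $\tau_v$ for the transvection along $v$, and $T_d$ for the Dehn twist about $d$.

For $g\geq1$, let $S_g=\Sigma_g/\iota$, a sphere with $2g+2$ marked points, and let $\PMod(S_g)$ be its pure mapping class group. A \emph{curve} is a simple closed curve avoiding the marked points. A curve in $S_g$ is odd or even according to the number of marked points on either side. An \emph{arc} is an embedded path that joins two distinct marked points and meets no others. Tildes denote preimages in the branched double cover.

For an arc $\alpha$, the preimage $\wt\alpha$ is a nonseparating simple closed curve. Its class $[\alpha]\in H_1(\Sigma_g)$ is primitive and is defined up to sign. We call two arcs \emph{homologous} if they have the same endpoints and their classes agree up to sign.

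The Burau representation has the following description. Join a point of $\partial D_n$ to the marked points $p_1,\dots,p_n$, in order, by \emph{spokes} that are otherwise disjoint. Let $P\subset\wt D_n$ be the two-point preimage of the base point. The preimages of the spokes, all oriented from the same point of $P$, form a basis $e_1,\dots,e_n$ of $H_1(\wt D_n,P)$. Lift each braid so that it fixes $\partial\wt D_n$ pointwise. The resulting action on $H_1(\wt D_n,P)$ is $\beta_n$. Modulo $2$ it is the permutation representation, so $\BI_n$ lies in the pure braid group $\PB_n$. We write $T_\partial$ for the central twist about $\partial D_n$.

Besides the change of coordinates principle \cite[\S1.3]{FM}, we use the following facts.

\begin{enumerate}
\item[(F1)] The group $H_1(\Sigma_g;\Z/2)$ is the group of even subsets of the marked points modulo complementation. An arc corresponds to its set of endpoints, and $\ia$ is the size of the intersection modulo $2$. Hence lifts of pure mapping classes act trivially on $H_1(\Sigma_g;\Z/2)$. For $g\geq2$, only pure mapping classes have this property.

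\item[(F2)] If $d$ is even, then $T_d$ lifts to the product of the twists about the two components of $\wt d$. This lift acts as $\tau_v^2$, where $v$ is the class of either component. If $d$ is odd, then $T_d$ has a lift that equals $\iota$ over the disk bounded by $d$ and is the identity outside a neighborhood of that disk. The square of this lift is the twist about the symmetric separating curve $\wt d$.

\item[(F3)] Let $n\geq3$, and cap $D_n$ with a disk containing one marked point $\infty$. The pure mapping class group of the resulting sphere is $\PB_n/\langle T_\partial\rangle$. The kernel of the map that forgets $\infty$ is the fundamental group of the $n$-times punctured sphere, acting by point pushing. The push along a simple loop is $T_aT_b^{-1}$, where $a$ and $b$ bound an annular neighborhood of the loop \cite[Proposition 3.19, Theorem 4.6, Fact 4.7]{FM}.

\item[(F4)] Homologous arcs in $S_1$ are isotopic, and the action on $H_1(\Sigma_1)$ embeds $\PMod(S_1)$ in $\PSL_2(\Z)$ \cite[\S2.2.5]{FM}.
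\end{enumerate}

\p{The Main Proposition}
Let $\I(S_g)\leq\PMod(S_g)$ consist of the classes having a lift that acts trivially on $H_1(\Sigma_g)$. Let $\Theta(S_g)$ and $\Theta(D_n)$ be the groups generated by squares of twists about odd curves. They are normal subgroups, and (F2) gives $\Theta(S_g)\leq\I(S_g)$ and $\Theta(D_n)\leq\BI_n$.

Two arcs in $S_g$, or two collections of arcs, are \emph{equivalent} if some homeomorphism representing an element of $\Theta(S_g)$ carries one to the other. In particular, isotopic collections are equivalent.

\begin{proposition}\label{prop:main}
For every $g\geq1$, homologous arcs in $S_g$ are equivalent, and $\I(S_g)=\Theta(S_g)$.
\end{proposition}

The case $g=1$ is (F4). The inductive step has three ingredients. The first, proved in Section~\ref{sec:stab}, handles everything that happens in the complement of an arc.

\begin{proposition}\label{prop:stab}
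Let $g\geq2$, and assume Proposition~\ref{prop:main} in genus $g-1$.
\begin{enumerate}
\item We have $\BI_{2g}=\Theta(D_{2g})$.
\item Every element of $\I(S_g)$ that preserves an arc lies in $\Theta(S_g)$.
\item Two homologous arcs in $S_g$ that are disjoint from a common arc are equivalent.
\end{enumerate}
\end{proposition}

The second ingredient is the folding invariant of Section~\ref{sec:invariant}. The third is the surgery argument of Section~\ref{sec:proof}, which completes the induction.

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}, given Propositions~\ref{prop:main} and~\ref{prop:stab}]
The Torelli group is trivial for $g\leq1$, so let $g\geq2$. Suppose $F$ commutes with $\iota$ and acts trivially on $H_1(\Sigma_g)$. By (F1), it descends to an element of $\I(S_g)=\Theta(S_g)$. Lifting an isotopy and using (F2), we find that $F$ is isotopic to $T$ or to $\iota T$, where $T$ is a product of twists about symmetric separating curves. The second case is impossible, since $\iota T$ acts by $-I$. This proves Theorem~\ref{thm:A}.

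The representations $\beta_1$ and $\beta_2$ are faithful, and Proposition~\ref{prop:stab}(1) covers even $n\geq4$. Let $n=2g+1\geq 3$. Capping with a once-marked disk sends $\BI_n$ into $\I(S_g)=\Theta(S_g)$, and it sends $\Theta(D_n)$ onto $\Theta(S_g)$. By (F3), each element of $\BI_n$ therefore has the form $\theta T_\partial^k$ with $\theta\in\Theta(D_n)$. Since $T_\partial$ acts by $-I$ on $H_1(\wt D_n)\neq0$, the exponent $k$ is even. As $\partial D_n$ is odd, $T_\partial^k$ lies in $\Theta(D_n)$.
\end{proof}

\section{The complement of an arc}\label{sec:stab}

In this section we prove Proposition~\ref{prop:stab}. Put $m=2g\geq4$ and $D=D_m$. Capping $D$ with an unmarked disk produces $S_{g-1}$ and a homomorphism $\PB_m\to\PMod(S_{g-1})$. This homomorphism sends $\BI_m$ into $\I(S_{g-1})$, and it sends $\Theta(D)$ onto $\Theta(S_{g-1})$. Let $N$ be its kernel.

\p{A normal form}
Let $d_i$ be the inner boundary of a regular neighborhood of the union of $\partial D$ and the $i$th spoke. It surrounds every marked point except $p_i$, so it is odd. Set $z_i=T_{d_i}$ and $u_j=z_1z_j$.

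\begin{lemma}\label{lem:normal}
Every element of $N$ can be written as
\[
\theta\,T_\partial^k\,u_{m-1}^{n_{m-1}}\cdots u_2^{n_2}\,z_1^{\varepsilon}
\qquad(\theta\in\Theta(D),\ \ k,n_j\in\Z,\ \ \varepsilon\in\{0,1\}).
\]
\end{lemma}

\begin{proof}
By (F3), the group $N/\langle T_\partial\rangle$ is generated by the pushes along the loops around the first $m-1$ spokes. These pushes are $z_1^{\pm1},\dots,z_{m-1}^{\pm1}$. For $1<j<l\leq m-1$, the product of the first, $j$th, and $l$th loops, taken in increasing or decreasing order, is a simple loop. It has $3$ marked points on one side and $m-3$ on the other. Its push is $T_aT_b^{-1}$ with $a$ and $b$ odd and disjoint.

Modulo $\Theta(D)\langle T_\partial\rangle$ we therefore have $z_i^2=1$ and $(z_1z_jz_l)^2=1$. It follows that $z_1u_jz_1=u_j^{-1}$, and that
\[
u_ju_l^{-1}=z_1(z_jz_lz_1)=z_1(z_1z_lz_j)=z_lz_j=u_l^{-1}u_j .
\]
So the $u_j$ commute in the quotient and $z_1$ inverts them. This gives the normal form.
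\end{proof}

\p{The action on homology}
Let $\delta=\pm(e_1-e_2+\cdots-e_m)$ be the class of one boundary component of $\wt D$. Then $e_1,\dots,e_{m-1},\delta$ is a basis of $H_1(\wt D,P)$. The twist $T_\partial$ fixes $H_1(\wt D)$ and sends $e_i$ to $e_i\pm2\delta$.

Let $W_i$ be the preimage of the disk bounded by $d_i$. Then
\[
H_1(\wt D)=H_1(W_i)\oplus\Z\delta,\qquad H_1(\wt D,P)=H_1(W_i)\oplus\Z\delta\oplus\Z e_i .
\]
By (F2), the element $z_i$ negates $H_1(W_i)$ and fixes $\delta$ and $e_i$. Modulo $\delta$, it thus sends $e_l$ to $2e_i-e_l$. Hence $u_j$ sends $e_l$ to $e_l+2(e_1-e_j)$ modulo $\delta$.

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
(1) Let $b\in\BI_m$. Since $\I(S_{g-1})=\Theta(S_{g-1})$, we may multiply $b$ by an element of $\Theta(D)$ and assume that $b\in N$. Write $b$ as in Lemma~\ref{lem:normal}. It acts on $H_1(\wt D)/\Z\delta\neq0$ by $(-1)^\varepsilon$, so $\varepsilon=0$. Modulo $\delta$, it then moves $e_1$ by $2\sum n_j(e_1-e_j)$, so every $n_j$ is zero. It now moves $e_1$ by $\pm2k\delta$, so $k=0$. Thus $b\in\Theta(D)$.

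\medskip

For the other two parts, identify $D$ with the complement of a small open neighborhood of an arc $\gamma$ in $S_g$. Then $\wt D$ is the complement of an annulus with core $\wt\gamma$. Joining the two points of $P$ across this annulus gives an isomorphism $H_1(\wt D,P)\cong H_1(\Sigma_g)$ that respects the action of $\PB_m$. Also, $\Theta(D)$ maps into $\Theta(S_g)$.

\medskip

(2) An element of $\I(S_g)$ preserving $\gamma$ is the image of some $b\in\PB_m$. The lift of $b$ that is the identity on the annulus acts on $H_1(\Sigma_g)$ by $\pm I$. It fixes $[\gamma]$, so the sign is $+$. Hence $b\in\BI_m=\Theta(D)$.

\medskip

(3) Let $\alpha$ and $\beta$ be homologous arcs disjoint from $\gamma$. We may assume that they lie in $D$. Their classes agree up to sign in $H_1(\wt D)$, so they are homologous in $S_{g-1}$, and hence equivalent there. After applying an element of $\Theta(D)$ to $\beta$, we may assume that they are isotopic in $S_{g-1}$. Follow an ambient isotopy taking $\alpha$ to $\beta$ by an isotopy in the complement of $\beta$ that returns the cap to its original position. This shows that $\beta=\nu(\alpha)$ for some $\nu\in N$.

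Choose the spokes so that $\alpha$ joins $p_{m-1}$ to $p_m$ and meets the spokes nowhere else. Then $z_1,\dots,z_{m-2}$ and $T_\partial$ all fix $\alpha$. By Lemma~\ref{lem:normal}, the arc $\beta$ is equivalent to $u_{m-1}^n(\alpha)$ for some $n$. It remains to prove that $n=0$.

Write $[\alpha]=w+t\delta$ with $w\in H_1(W_{m-1})$. The preimage of the spoke to $p_{m-1}$ crosses $\wt\alpha$ once and misses $W_{m-1}$, so $t\neq0$. We have $z_{m-1}[\alpha]=-[\alpha]+2t\delta$ and $z_1[\alpha]=-[\alpha]$. Therefore
\[
u_{m-1}^n[\alpha]=[\alpha]+2nt\delta .
\]
This class equals $\pm[\alpha]$. Since $[\alpha]$ and $\delta$ are linearly independent, $n=0$.
\end{proof}

\section{An invariant of systems of arcs}\label{sec:invariant}

Throughout this section, let $g\geq2$ and assume Proposition~\ref{prop:main} in genus $g-1$. Fix an arc in $S_g$ with endpoints $p,q$ and class $x$. Any arc homologous to it is called an \emph{$x$-arc}.

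\subsection{Setup}

\noindent{\bf Systems and weights.}
A \emph{system} is a collection $\cc=(c_0,\dots,c_g)$ of $g+1$ pairwise disjoint arcs. The preimage of its complement consists of two planar \emph{sheets}. Orient the curves $\wt c_i$ as the boundary of one sheet, and let $v_0,\dots,v_g$ be their classes. Then $\sum v_i=0$, and any $g$ of the $v_i$ form a basis of a summand $L\subset H_1(\Sigma_g)$ with $L=L^\perp$. Choosing the other sheet negates every $v_i$.

The system is \emph{adapted} if $\ia(x,v_i)=0$ for all $i$, or equivalently if
\[
x=k_0v_0+\cdots+k_gv_g\qquad(k_i\in\Z).
\]
The \emph{weights} $k_i$ are well defined up to adding a common constant and changing all signs. The \emph{width} of $\cc$ is $\max k_i-\min k_i$. A weight is \emph{interior} if it lies strictly between the minimum and the maximum. Distinct arcs $c_i$ and $c_j$ are \emph{tied} if $k_i=k_j$.

By (F1), no arc of an adapted system has exactly one endpoint in $\{p,q\}$. So one of the arcs joins $p$ to $q$, and we always label it $c_0$. Then $x\equiv v_0 \pmod 2$, so $k_0$ differs in parity from all the other weights. In particular, $c_0$ is never tied, and the width is $1$ exactly when $c_0$ is an $x$-arc. Since $x$ is primitive, the differences $k_i-k_j$ have greatest common divisor $1$. Hence an adapted system of width greater than $1$ has an interior weight.

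\p{Slides and folds}
A \emph{slide} of $c_i$ replaces it by any arc $c_i'$ disjoint from the other $g$ arcs. This does not change $L$, so the new system is still adapted. For $l\neq i$ the new classes are $v_l'=\pm v_l$. Let $J$ be the set of $l\neq i$ for which the sign is negative. Using $\sum v_l'=0$ and $x=\sum_{l\neq i}(k_l-k_i)v_l$, we obtain
\begin{equation}\label{eq:slide}
v_i'=v_i+2\sum_{l\in J}v_l,\qquad
k_l'=\begin{cases}2k_i-k_l&\text{if } l\in J,\\ k_l&\text{if } l\notin J.\end{cases}
\end{equation}
Thus a slide of $c_i$ reflects some of the weights in $k_i$, and it preserves every distance $|k_l-k_i|$. Choosing the other sheet for the new system replaces $J$ by its complement in $\{l : l\neq i\}$.

Every set $J$ occurs. Indeed, join the arcs $c_l$ with $l\in J$ to one side of $c_i$ by disjoint paths, and push $c_i$ across a thin neighborhood of these arcs and paths. Then $c_i\cup c_i'$ bounds a disk containing exactly these arcs, and the two sheets are exchanged over that disk.

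If $k_i$ is interior, a \emph{fold at $i$} is a slide of $c_i$ with $J=\{l:k_l<k_i\}$ or $J=\{l:k_l>k_i\}$. The new width is $\max_l|k_l-k_i|$, so a fold strictly decreases the width. For example, folding at the weight $4$ turns $(1,4,6,10)$ into $(7,4,6,10)$.

\p{The invariant}
We need one more move. Two systems differ by a \emph{switch} if they have $g-1$ arcs in common and the other four arcs are the sides of an embedded quadrilateral, with two opposite sides coming from each system. The goal of this section is the following.

\begin{proposition}\label{prop:phi}
There is a function $\Phi$ from adapted systems to equivalence classes of $x$-arcs with these properties:
\begin{enumerate}
\item if $\cc$ has width $1$, then $\Phi(\cc)$ is the equivalence class of $c_0$;
\item $\Phi$ agrees on adapted systems that are equivalent or differ by a slide;
\item $\Phi$ agrees on adapted systems that differ by a switch.
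\end{enumerate}
\end{proposition}

\subsection{Two consequences of the inductive hypothesis}

The first consequence lets us recognize equivalent systems from their homology classes.

\begin{lemma}\label{lem:frames}
Let $\cc$ and $\cc'$ be systems with at least one arc in common. Suppose that, for all $i$, the arcs $c_i$ and $c_i'$ have the same endpoints and $v_i=v_i'$. Then $\cc$ and $\cc'$ are equivalent.
\end{lemma}

\begin{proof}
Choose an orientation-preserving homeomorphism $f$ that fixes the marked points and takes each $c_i$ to $c_i'$. Its lift matching the chosen sheets fixes $L$ pointwise, and by (F1) it acts trivially modulo $2$. In a symplectic basis beginning with $v_1,\dots,v_g$, this lift therefore acts by
\[
\begin{pmatrix}I&2B\\0&I\end{pmatrix}
\]
for some symmetric integer matrix $B$. The group of such matrices is generated by the $\tau_{v_i}^2$ and the $\tau_{v_i+v_j}^2$. By (F2), these generators are realized by twists about curves that are disjoint from $\cc$ and surround one or two of its arcs. After precomposing $f$ with a product of such twists, we may assume that $f\in\I(S_g)$. Since $f$ preserves the common arc, Proposition~\ref{prop:stab}(2) gives $f\in\Theta(S_g)$.
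\end{proof}

The second consequence concerns ties. Suppose that an arc $\gamma$ is disjoint from some $x$-arc. By Proposition~\ref{prop:stab}(3), all $x$-arcs disjoint from $\gamma$ are equivalent. We denote their equivalence class by $\varphi(\gamma)$.

A \emph{bridge} between distinct arcs $c_i$ and $c_j$ of a system is an arc $e$ that joins an endpoint of $c_i$ to an endpoint of $c_j$ and is otherwise disjoint from the system. Bridges exist because the complement of a system is connected. The curve $\wt e$ enters the chosen sheet through one of $\wt c_i$, $\wt c_j$ and leaves through the other. For an adapted system this gives
\begin{equation}\label{eq:bridge}
\ia([e],x)=\pm(k_i-k_j).
\end{equation}

\begin{lemma}\label{lem:tie}
Let $c_i$ and $c_j$ be tied arcs of an adapted system $\cc$, and let $e$ be a bridge between them.
\begin{enumerate}
\item There is a sequence of folds that takes $\cc$ to a system of width $1$, never changes $c_i$, and keeps $e$ a bridge.
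\item The classes $\varphi(c_i)$, $\varphi(e)$, and $\varphi(c_j)$ are defined and equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the width exceeds $1$, and choose an interior weight $k_l$. Since $k_i=k_j$, we can take $l\neq i$. At least one of the two sets $J$ defining a fold at $l$ contains neither $i$ nor $j$. The complement of $\cc\cup e$ is connected, so we can perform this fold using paths that avoid $e$. Afterwards the $i$th and $j$th arcs are still tied and $e$ is still a bridge. Repeating this proves (1).

Neither $i$ nor $j$ is $0$, so the arc labeled $0$ in the final system is an $x$-arc disjoint from $c_i\cup e$. Thus $\varphi(c_i)=\varphi(e)$. By symmetry, $\varphi(c_j)=\varphi(e)$.
\end{proof}

\subsection{Construction of the invariant}\label{sec:construct}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
We construct $\Phi$ with properties (1) and (2) by induction on the width. Property (3) is checked at the end.

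In width $1$, define $\Phi$ by property (1). Equivalent systems then have the same value. A slide between two systems of width $1$ either leaves $c_0$ alone or replaces it by another $x$-arc disjoint from $c_1$. By Proposition~\ref{prop:stab}(3), it does not change $\Phi$.

Now let $w>1$, and suppose that $\Phi$ has been defined, with properties (1) and (2), on adapted systems of width less than $w$. Folds decrease the width, so Lemma~\ref{lem:tie}(1) shows that every such system $\dd$ satisfies
\begin{equation}\label{eq:tie}
\Phi(\dd)=\varphi(\gamma)\quad\text{for each tied arc $\gamma$ of $\dd$.}
\end{equation}

\medskip\noindent\emph{Step 1.} Let $\cc$ be adapted, with $k_i\neq k_j$. If $\dd$ and $\dd'$ have width less than $w$ and both arise from $\cc$ by sliding only the $i$th and $j$th arcs, then $\Phi(\dd)=\Phi(\dd')$.

\medskip

Normalize so that $k_i=0$ and $k_j=r>0$. The arcs $c_l$ with $l\neq i,j$ never change; let $L_0$ be the span of their classes. Each time we slide the $i$th or $j$th arc, choose the new sheet so that $J$ contains neither $i$ nor $j$. By \eqref{eq:slide}, the $i$th and $j$th weights remain $0$ and $r$, and the $j$th class changes by an element of $2L_0$.

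If $\dd$ has a negative weight, fold it at $i$. If it has a weight greater than $r$, fold it at $j$. These folds decrease the width and preserve $\Phi$. We may therefore assume that all weights of $\dd$ lie in $[0,r]$, and likewise for $\dd'$.

For the rest of this step, write $v_l,k_l$ for the classes and weights of $\dd$, and $v_l',k_l'$ for those of $\dd'$. We have $v_j'-v_j\in2L_0$, and for $l\neq i,j$ we have $v_l'=\varepsilon_lv_l$ with $\varepsilon_l=\pm1$. Comparing the two expressions
\[
x=rv_j+\sum_{l\neq i,j}k_lv_l=rv_j'+\sum_{l\neq i,j}k_l'v_l'
\]
gives $k_l\equiv\varepsilon_lk_l'\pmod{2r}$. Both $k_l$ and $k_l'$ lie in $[0,r]$. Hence $k_l=k_l'$, and $\varepsilon_l=-1$ is possible only if $k_l\in\{0,r\}$.

If some $\varepsilon_l$ equals $-1$, then $c_l$ is tied in both systems. By \eqref{eq:tie}, $\Phi(\dd)=\varphi(c_l)=\Phi(\dd')$. Otherwise the two expressions for $x$ give $v_j=v_j'$, and then $v_i=v_i'$ because the classes sum to zero. The two systems share $g-1\geq1$ arcs, so they are equivalent by Lemma~\ref{lem:frames}. Again $\Phi(\dd)=\Phi(\dd')$.

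\medskip\noindent\emph{Step 2.} Definition of $\Phi$ in width $w$.

\medskip

Let $\cc$ have width $w$. A \emph{reduction} of $\cc$ is a system of smaller width obtained from it by one slide. Folding shows that reductions exist. Let $\dd$ and $\dd'$ be reductions obtained by sliding $c_i$ and $c_j$, respectively. We claim that $\Phi(\dd)=\Phi(\dd')$.

If $i=j$, then $\dd$ and $\dd'$ differ by a slide, and we are done by induction. If $k_i\neq k_j$, then Step 1 applies. In the remaining case, $c_i$ and $c_j$ are tied. A slide of either arc preserves the tie, so $c_j$ is a tied arc of $\dd$ and $c_i$ is a tied arc of $\dd'$. By \eqref{eq:tie} and Lemma~\ref{lem:tie}(2),
\[
\Phi(\dd)=\varphi(c_j)=\varphi(c_i)=\Phi(\dd').
\]
This proves the claim. We define $\Phi(\cc)$ to be the common value of $\Phi$ on the reductions of $\cc$.

\medskip\noindent\emph{Step 3.} Property (2) holds up to width $w$.

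\medskip

Equivalent systems have equivalent reductions, so they have the same value. A slide between a system of width $w$ and one of smaller width preserves $\Phi$ by definition. It remains to consider systems $\cc$ and $\cc'$, both of width $w$, that differ by a slide of $c_i$.

If $k_i$ is interior in $\cc$, then a fold of $\cc$ at $i$ is a reduction of both systems. Suppose instead that $k_i$ is not interior, and choose an interior weight $k_j$ of $\cc$. Then
\[
0<|k_j-k_i|<\max_l|k_l-k_i|=w .
\]
The slide preserves all distances from the $i$th weight. Since $\cc'$ also has width $w$, its $i$th weight is an extreme one and its $j$th weight is interior. Fold $\cc$ and $\cc'$ at $j$. The two resulting reductions have the same value by Step 1, so $\Phi(\cc)=\Phi(\cc')$.

This completes the induction. In particular, \eqref{eq:tie} holds for all adapted systems.

\medskip\noindent\emph{Step 4.} Property (3).

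\medskip

Let $\cc$ and $\cc'$ be adapted systems that differ by a switch. Let $\gamma\in\cc$ and $\gamma'\in\cc'$ be adjacent sides of the quadrilateral. Then $\gamma'$ is a bridge from $\gamma$ to another arc of $\cc$. Since $\cc'$ is adapted, $\ia([\gamma'],x)=0$, and so $\gamma$ is tied in $\cc$ by \eqref{eq:bridge}. Symmetrically, $\gamma'$ is tied in $\cc'$. Now \eqref{eq:tie} and Lemma~\ref{lem:tie}(2) give
\[
\Phi(\cc)=\varphi(\gamma)=\varphi(\gamma')=\Phi(\cc').\qedhere
\]
\end{proof}

\section{The proof of the Main Proposition}\label{sec:proof}

Let $g\geq2$, and assume Proposition~\ref{prop:main} in genus $g-1$. Let $\alpha$ and $\beta$ be homologous arcs in $S_g$, and apply Section~\ref{sec:invariant} with $x=[\alpha]$. We will join a system containing $\alpha$ to a system containing $\beta$ by slides and switches. To find these moves, we carry along some extra closed curves.

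\p{Diagrams}
A \emph{diagram} is a disjoint union $M\subset S_g$ of a system and finitely many curves, together with an orientation of the closed $1$-manifold $\wt M$. We require that $\iota$ reverse this orientation and that $[\wt M]=2x$. Each component of $\wt M$ has algebraic intersection number zero with $\wt M$, and hence with $x$. So the system contained in a diagram is adapted. We write $\Phi(M)$ for its invariant.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Extend $\alpha$ to a system with $c_0=\alpha$, and choose the sheet for which $v_0=-x$. Orient the curves $\wt c_i$ as the boundary of this sheet, and then reverse $\wt c_0$. The total class is $-2v_0=2x$, so we have a diagram $M$. Its system has width $1$, and so $\Phi(M)$ is the equivalence class of $\alpha$.

Let $b$ be the boundary of a regular neighborhood of $\beta$, chosen transverse to $M$. Let $b_1$ be one of the two components of $\wt b$. It projects homeomorphically to $b$ and has class $\pm x$, so its algebraic intersection number with $\wt M$ is zero.

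Suppose that $b$ meets $M$. Then two consecutive points of $b_1\cap\wt M$ have opposite signs. Let $\sigma\subset b_1$ be a segment that joins them and has interior disjoint from $\wt M$. Perform oriented surgery on $\wt M$ along the disjoint segments $\sigma$ and $\iota(\sigma)$, symmetrically with respect to $\iota$. This preserves the homology class. The result is the preimage of a diagram $M'$ that meets $b$ in two fewer points.

Downstairs, $M'$ is obtained from $M$ by surgery along a single band. There are two cases.
\begin{itemize}
\item The band meets at most one arc of $M$. Then the system is unchanged or changes by a slide.
\item The band joins two distinct arcs $c_i$ and $c_j$. These are replaced by two arcs, each running along part of $c_i$, one side of the band, and part of $c_j$. After pushing the new arcs slightly off the old ones, we see that the system changes by a switch.
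\end{itemize}
In both cases $\Phi(M')=\Phi(M)$ by Proposition~\ref{prop:phi}.

After finitely many surgeries, the diagram is disjoint from $b$. Its arc $c_0$ then lies in the twice-marked disk bounded by $b$, so it is isotopic to $\beta$. The final system therefore has width $1$, and its invariant is the equivalence class of $\beta$. We conclude that $\alpha$ and $\beta$ are equivalent.

Finally, let $f\in\I(S_g)$. The arcs $\alpha$ and $f(\alpha)$ are homologous, so there is some $\theta\in\Theta(S_g)$ such that $\theta^{-1}f$ preserves $\alpha$. By Proposition~\ref{prop:stab}(2), we have $f\in\Theta(S_g)$.
\end{proof}

\p{Small curves suffice}
Theorems~\ref{thm:A} and~\ref{thm:B} are now proved. We close with the refinement mentioned in the introduction, which is also known \cite{BM,BMP}.

\begin{corollary}\label{cor:small}
In Theorem~\ref{thm:B} it suffices to use curves surrounding $3$ or $5$ marked points. In Theorem~\ref{thm:A} it suffices to use curves bounding subsurfaces of genus $1$ or $2$.
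\end{corollary}

\begin{proof}
The second statement follows from the first by capping $D_{2g+1}$ and lifting. For the first, let $n\geq7$ be odd. Let $E\lhd B_n$ be generated by the squares of twists about odd curves surrounding fewer than $n$ points. By induction, it is enough to show that $T_\partial^2\in E$.

Place the marked points on a circle, and divide them into consecutive blocks $A,B,C_1,C_2$ of sizes $n-6,2,2,2$. Denote unions by juxtaposition, and write $T_X$ for the twist about the convex curve surrounding $X$. Choose the direction of the cyclic order so that the lantern relation \cite[Proposition 5.1]{FM} reads
\[
T_{XYZ}T_XT_YT_Z=T_{XY}T_{YZ}T_{ZX}
\]
for cyclically ordered blocks $X,Y,Z$.

Put $s=T_{AB}$. For $C\in\{C_1,C_2,C_1C_2\}$, put $y_C=T_{BC}T_B^{-1}T_C^{-1}$, and abbreviate $y_i=y_{C_i}$. The lantern relation gives
\[
s\,y_C=T_{ABC}\,T_A\,T_{CA}^{-1}\qquad\text{and}\qquad y_{C_1C_2}=y_2y_1 .
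\]
The three twists $T_{ABC}$, $T_A$, $T_{CA}$ commute, so $(sy_C)^2\equiv T_{ABC}^2$ modulo $E$. Also $s^2\equiv1$. Taking $C=C_i$ gives $sy_is\equiv y_i^{-1}$. Taking $C=C_1C_2$ then gives
\[
T_\partial^2\equiv(sy_2y_1)^2\equiv y_2^{-1}y_1^{-1}y_2y_1 .
\]
This commutator is supported in a disk with six marked points. On the homology of the double cover of that disk, $y_1$ and $y_2$ act by products of transvections. These are along classes in the isotropic span of the lifts of the disjoint curves around $B$, $C_1$, and $C_2$, so they commute. Hence the commutator lies in $\BI_6=\Theta(D_6)\leq E$.
\end{proof}

\end{document}
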